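\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\gnd}{\operatorname{gnd}}
\newcommand{\agnd}{\operatorname{agnd}}
\newcommand{\der}{\operatorname{der}}
\newcommand{\Tab}{\operatorname{Table}}
\newcommand{\Ok}{\operatorname{Ok}}
\newcommand{\PA}{\mathrm{HBS(SLA)PA}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}}

\title{A Short Proof of the Covering Theorem\\ for the Sorted Datalog Hammer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sorted Datalog hammer of Bromberger et al.\ translates Horn Bernays-Sch\"onfinkel clause sets over approximately grounded simple linear arithmetic into Datalog. It rests on a covering theorem: finitely many test points per predicate argument position suffice to decide satisfiability, existential conjectures, and universal conjectures.

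In this paper, we give a short proof based on one observation: rounding all values in a derivation to test points yields a derivation. The first two claims follow at once, exactly as published. The third claim is false as published, already for the single clause $Q(x,x)$. We prove it for the published test points under the linearity assumption that the original proof uses tacitly. We also prove it for all clause sets of the fragment when enough test points are selected, and our bound on their number is tight.
\end{abstract}

\section{Introduction}\label{sec:intro}

A supervisor is a small set of rules that checks the output of safety-critical software, such as a lane change assistant or an engine controller. Verifying it raises existential questions (can an unsafe action be accepted?) and universal ones (does every sensor reading get an answer?). Sensor readings are numbers, so both kinds of question range over infinite domains.

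Bromberger et al.~\cite{Sorted} write such rules as Horn clauses with linear constraints over the reals and integers. Their \emph{sorted Datalog hammer} assigns to every predicate argument position $p$ a finite set $\beta(p)$ of test points and passes the resulting finite problem to a Datalog engine. Their main result~\cite[Theorem~11]{Sorted} states that $\beta$ \emph{covers} the clause set, every existential conjecture, and every universal conjecture, i.e., that the finite problem has the same answer as the original one.

In this paper, we contribute to this result in three ways. First, we prove the claims on satisfiability and existential conjectures by applying a rounding map to each step of a derivation. No model has to be extrapolated from the test points. Second, we show that the claim on universal conjectures cannot be proved in its published form, because it has a one-clause counterexample. Third, we prove two correct forms of that claim by the same method. One keeps $\beta$ unchanged and assumes linear clause heads. The other keeps the whole fragment and adds test points where argument positions of the conjecture are connected to each other. No result of~\cite{Sorted} is used.

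\myparagraph{Related Work:}
Test points originate in quantifier elimination~\cite{LW}. The usual way to show that finitely many instances suffice is to pull a model of the instances back along a projection onto the test points. This is done for arrays by Bradley, Manna, and Sipma~\cite{BMS}, for quantified SMT formulas by Ge and de Moura~\cite{GM} and El Ghazi et al.~\cite{EUTH}, and for the Bernays-Sch\"onfinkel-Ramsey fragment with simple arithmetic by Voigt and Weidenbach~\cite{VW} and Horbach, Voigt, and Weidenbach~\cite{HVW}. Our rounding map is such a projection. We apply it to derivations, as in the folklore proof that Datalog queries are preserved under homomorphisms (see~\cite{RT} for this property). The first, unsorted Datalog hammer~\cite{Hammer} selects as many test points per interval as the universal conjecture has variables. Our repair restores this idea, counted separately for each class of connected positions. The fragment, the interval partition, and the notion of covering are those of~\cite{Sorted}.

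Section~\ref{sec:prelims} fixes the logic. Section~\ref{sec:covering} presents the test points, the theorem, and the counterexample. Section~\ref{sec:comparison} compares our argument with the earlier ones, and Section~\ref{sec:conclusion} concludes. The complete proofs are in the appendix.

\section{Preliminaries}\label{sec:prelims}

\myparagraph{Horn Clauses with Linear Arithmetic:}
We identify each sort with its domain. The sorts are $\Real$, its subsort $\Int$, and finitely many first-order sorts, each a finite non-empty set of constants. An \emph{argument position} is a pair $p=(P,i)$ of a predicate and one of its argument indices. It has a sort $\sort(p)$. A \emph{free atom} is an expression $P(t_1,\dots,t_n)$, where each $t_i$ is a variable, an integer, or a first-order constant, and $\sort(t_i)\subseteq\sort(P,i)$. An \emph{arithmetic atom} compares two terms built from variables, integers, $+$, and $-$ by a relation ${\triangleleft}\in\{<,\le,=,\ne,\ge,>\}$. It is a \emph{bound} if it has the form $x\triangleleft c$ with $c\in\Int$.

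A \emph{clause} $\Lambda\parallel\Delta\to H$ consists of a finite set $\Lambda$ of arithmetic atoms (the constraint), a finite set $\Delta$ of free atoms (the body), and a head $H$, which is a free atom or $\bot$. It stands for the universal closure of $\bigwedge\Lambda\wedge\bigwedge\Delta\to H$. As in~\cite{Sorted}, every variable of $\Lambda$ occurs in $\Delta$ or $H$. Throughout, $N$ is a finite set of clauses.

A \emph{grounding} replaces every variable by an element of its sort, and $\gnd(Y)$ is the set of ground instances of an atom, clause, or clause set $Y$. The domains and the arithmetic symbols have a fixed meaning, so an interpretation is just a set of ground free atoms.

A \emph{conjecture} has the form $\exists\bar x.Q(\bar x)$ or $\forall\bar x.Q(\bar x)$ with pairwise distinct variables $\bar x$. We call the ground instances of $Q(\bar x)$ the \emph{$Q$-atoms}.

\myparagraph{Derivations:}
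Let $G$ be a set of ground clauses. A \emph{step} of $G$ is a clause of $G$ whose constraint is true. A \emph{derivation} from $G$ is a finite sequence of steps in which every body atom is the head of an earlier step. We write $\der(G)$ for the set of heads that occur in derivations, counting $\bot$ as an atom without arguments.

Every model of $G$ satisfies $\der(G)$. Since derivations can be concatenated, $\der(G)$ contains the head of each step whose body it contains. This gives the familiar least model property~\cite{vEK}: $G$ is unsatisfiable if $\bot\in\der(G)$, and otherwise $\der(G)$ is its least model. In the latter case, adding ground clauses $\Delta\to\bot$ makes $G$ unsatisfiable exactly if one of these bodies $\Delta$ is contained in $\der(G)$. We put $D=\der(\gnd(N))$ and call its elements \emph{derivable}.

\myparagraph{Approximately Grounded Clause Sets:}
The fragment is defined relative to an over-approximation of the derivable values. For each position $p$ we are given a set $V_p\subseteq\sort(p)$ that contains every value taken at $p$ by a derivable atom. Either $V_p$ is a finite set of integers or first-order constants, and then $p$ is called \emph{finite}, or $V_p=\sort(p)\in\{\Int,\Real\}$. In the notation of~\cite{Sorted}, $V_{(P,i)}$ is $\operatorname{avals}(P,i,N)$ restricted to the sort of the position. It does not matter how these sets are computed. A ground atom $P(\bar a)$ is \emph{admissible} if $a_i\in V_{(P,i)}$ for all $i$. Thus all derivable atoms are admissible.

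\begin{definition}[Approximately Grounded~\cite{Sorted}]
For a clause $C$, the set $\agnd(C)$ is obtained as follows. Each variable that occurs at a finite position is replaced, in all possible ways, by a value of its sort that lies in $V_p$ for all its positions $p$ in $C$. The arithmetic atoms are then simplified to equivalent ones. True ones are deleted, and so are clauses with a false one. The set $N$ belongs to the fragment $\PA$ if, for each $C\in N$, all arithmetic atoms in $\agnd(C)$ are bounds.
\end{definition}

\myparagraph{Covering Clause Sets and Conjectures:}
A \emph{test-point function} $\beta$ assigns a set $\beta(p)\subseteq\sort(p)$ to each position $p$. The set $\gnd_\beta(Y)$ consists of those ground instances in which the value of each variable lies in $\beta(p)$ for all its positions $p$. An \emph{extrapolation function} $\eta$ assigns to each tuple $\bar b\in\prod_i\beta(Q,i)$ the set $\eta(Q,\bar b)$ of tuples that it represents. It is \emph{complete for $Q$} if the union of these sets is $\prod_i\sort(Q,i)$.

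We call the elements of $\gnd_\beta(Q(\bar x))$ \emph{test atoms}. If $\eta$ is complete for $Q$, then $N_Q$ consists of the single clause $\gnd_\beta(Q(\bar x))\to\bot$, whose body lists all test atoms. Otherwise $N_Q$ is empty.

\begin{definition}[Covering~\cite{Sorted}]
The function $\beta$ \emph{covers}
\begin{itemize}
\item $N$ if $\gnd_\beta(N)$ and $N$ are equisatisfiable;
\item $\exists\bar x.Q(\bar x)$ if $\gnd_\beta(N)\cup\gnd_\beta(Q(\bar x)\to\bot)$ is unsatisfiable exactly when $N\models\exists\bar x.Q(\bar x)$;
\item $\forall\bar x.Q(\bar x)$ if $\gnd_\beta(N)\cup N_Q$ is unsatisfiable exactly when $N\models\forall\bar x.Q(\bar x)$.
\end{itemize}
\end{definition}

\section{The Covering Theorem}\label{sec:covering}

From now on, $N$ belongs to $\PA$. A small table lookup serves as our running example.

\begin{example}\label{ex:running}
All variables and positions in the following clauses are real:
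\[
\begin{array}{c}
\Tab(0,10),\qquad \Tab(10,20),\qquad y\le x,\ x<z\parallel\Tab(y,z)\to\Ok(x),\\[2pt]
x<0\parallel{}\to\Ok(x),\qquad x\ge 20\parallel{}\to\Ok(x).
\end{array}
\]
We may take $V_{(\Tab,1)}=\{0,10\}$, $V_{(\Tab,2)}=\{10,20\}$, and $V_{(\Ok,1)}=\Real$. Instantiating $y$ and $z$ leaves only bounds on $x$. The conjecture is $\forall x.\Ok(x)$.
\end{example}

\subsection*{Cells and Test Points}

Two positions are \emph{connected} if some clause of $N$ has the same variable at both. A \emph{class} is a class of the equivalence relation generated by this. All positions of a variable in a clause or conjecture lie in one class, which we call the class of the variable. The \emph{bounds of} an arithmetic class $K$ are
\begin{itemize}
\item the bounds $x\triangleleft c$ in $\agnd(C)$, where $C\in N$ and $x$ has class $K$ in $C$, and
\item the equations $x=c$, where the integer $c$ occurs in $N$ at a position of $K$ or belongs to $V_p$ for a finite $p\in K$.
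\end{itemize}
For each of these bounds, cut the real line immediately below $c$ if ${\triangleleft}\in\{<,\ge,=,\ne\}$, and immediately above $c$ if ${\triangleleft}\in\{\le,>,=,\ne\}$. The pieces form the interval partition $\operatorname{iPart}$ of~\cite{Sorted}. The \emph{cells} of $K$ are the non-empty sets $I\cap\Int$ and $I\setminus\Int$, where $I$ is one of the pieces. The cells of a class over a first-order sort are the singletons. The cell of a value at a position, or of the value of a variable, always refers to the class of that position or variable.

Three properties can be read off from the construction:
\begin{itemize}
\item[(C1)] Every bound of $K$ has a constant truth value on each cell of $K$.
\item[(C2)] If a constant $c$ occurs in $N$ at a position of $K$, or lies in $V_p$ for a finite $p\in K$, then $\{c\}$ is a cell of $K$.
\item[(C3)] The sort of each variable of class $K$, and $V_p$ for each $p\in K$, is a union of cells of $K$.
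\end{itemize}

For each class $K$, choose a finite set $T_K$ of \emph{test points} with at least one point in every cell, and put
\[
\beta(p)=T_K\cap V_p\qquad\text{for }p\in K.
\]
Let $\eta(Q,\bar b)$ be the product of the cells of the $b_i$. The \emph{published scheme}, i.e., the pair $\beta,\eta$ of~\cite{Sorted}, is the case of exactly one test point per cell. Indeed, a finite position receives all of $V_p$ by (C2). The other positions of a class share one integer and one non-integer per interval, as far as these exist and fit the sort.

By (C3), the sets $\eta(Q,\bar b)$ have the union $\prod_i V_{(Q,i)}$. An arithmetic $V_p$ is either finite or the whole sort. Hence $\eta$ is complete for $Q$ if and only if all $Q$-atoms are admissible.

\subsection*{Rounding Derivations}

\begin{definition}[Similarity, Cell Maps, Linear Heads]
Two ground atoms are \emph{similar} if they have the same predicate and their corresponding arguments lie in the same cell. A \emph{cell map} $h$ consists of one function $h_K$ per class $K$ that maps each cell of $K$ into itself. It acts on a ground atom by applying to each argument the function of its class. The set $N$ has \emph{linear heads} if every variable that occurs more than once in the head of a clause occurs at a finite position of that clause.
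\end{definition}

\begin{theorem}\label{thm:main}
Let $N$ belong to $\PA$ and let $\beta,\eta$ be as above, for instance the published scheme.
\begin{enumerate}
\item[(i)] $\beta$ covers $N$.
\item[(ii)] $\beta$ covers every existential conjecture.
\item[(iii)] If $N\models\forall\bar x.Q(\bar x)$, then $\gnd_\beta(N)\cup N_Q$ is unsatisfiable. The converse holds as well, so that $\beta$ covers $\forall\bar x.Q(\bar x)$, under either of the following conditions:
\begin{enumerate}
\item[(a)] $N$ has linear heads;
\item[(b)] every cell $E$ of every class $K$ contains at least $\min(|E|,k_K)$ test points, where $k_K$ is the number of positions of $Q$ in $K$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The idea is that every cell map turns derivations into derivations. A cell map into the test points gives (i), (ii), and the first half of (iii). A cell map in the opposite direction, from a test atom to a given $Q$-atom, gives (b). With linear heads, the arguments of an atom can even be moved independently of each other, which gives (a). Condition (b) can be met for every $N$ and $Q$ by a finite choice of test points. The published scheme already meets it if the positions of $Q$ lie in different classes.

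\begin{example}
In Example~\ref{ex:running}, each position forms its own class. The intervals for $(\Ok,1)$ are $(-\infty,0)$, $[0,10)$, $[10,20)$, and $[20,\infty)$. We may choose
\[
\beta(\Ok,1)=\{-1,\ -0.5,\ 0,\ 0.5,\ 10,\ 10.5,\ 20,\ 20.5\}.
\]
Rounding turns the derivation of $\Ok(\sqrt2)$ from $\Tab(0,10)$ into a derivation of $\Ok(0.5)$. The table entries stay fixed because their cells are singletons. All eight test atoms are derivable from $\gnd_\beta(N)$, so the conjecture holds by Theorem~\ref{thm:main}.
\end{example}

\subsection*{Repeated Variables and Universal Conjectures}

Theorem~11 of~\cite{Sorted} asserts that the published scheme covers universal conjectures without any condition. This is not the case.

\begin{example}\label{ex:counter}
Let $N=\{Q(x,x)\}$, where $x$ and both positions have sort $\Int$. There is one class, it has no bounds, and neither position is finite. The published scheme therefore has $\beta(Q,1)=\beta(Q,2)=\{a\}$ for a single integer $a$, and $\eta$ is complete for $Q$. The set
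\[
\gnd_\beta(N)\cup N_Q=\{\,Q(a,a),\ \ Q(a,a)\to\bot\,\}
\]
is unsatisfiable. But $N\not\models\forall x,y.Q(x,y)$, because equality is a model of $N$.

More generally, let $Q$ have $k\ge2$ integer positions, and let $N$ contain the unit clause $Q(x_1,\dots,x_k)\{x_j\mapsto x_i\}$ for all $i<j$. Again there is one class without bounds. A $Q$-atom is derivable exactly if two of its arguments are equal, so the universal conjecture fails. With fewer than $k$ integer test points, however, every test atom has two equal arguments and belongs to $\gnd_\beta(N)$. Hence the number $k_K$ in (b) cannot be lowered in general. Read over $\Real$ with $k=3$, the same clauses defeat the two test points of the published scheme, so the failure does not depend on the integer sort.
\end{example}

The next lemma says exactly which question the published scheme answers in general.

\begin{lemma}\label{lem:exact}
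For the published scheme, $\gnd_\beta(N)\cup N_Q$ is unsatisfiable if and only if $N$ is unsatisfiable or every $Q$-atom is similar to a derivable atom.
\end{lemma}

\section{Comparison with Earlier Proofs}\label{sec:comparison}

The proof in~\cite{Sorted} is the only earlier proof of the covering theorem that we know of. It consists of eight lemmas (Lemmas~18--25 of the extended version). They contain three structural inductions, a case analysis over pairs of finite and infinite positions, and the verification of an extrapolated model.

All three claims are derived there from Lemmas~19 and~20, which say that one argument of a derivable atom can be moved while the others stay fixed. The proofs of these two lemmas change the value of a head variable and take for granted that only one argument changes. This is the linearity assumption (a). Without it the lemmas fail: in Example~\ref{ex:counter}, $Q(0,0)$ is derivable and $Q(0,1)$ is not.

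Our simplification is to move all occurrences of a value in a class at the same time. Equal atoms then stay equal, so a derivation can be rewritten step by step and only its constraints need checking. Properties (C1)--(C3) do this check for all sorts and all kinds of positions at once. Satisfiability, existential conjectures, and case (b) all follow from this one rewriting lemma. Independent movement of arguments is needed only for case (a), where it takes one short induction.

The projection proofs in~\cite{BMS,GM,EUTH,VW,HVW} also handle non-Horn formulas, which ours does not. They concern other instantiation sets, and they treat neither approximately grounded constraints nor the clause set $N_Q$. Working with derivations makes both easy. Every atom in a derivation is admissible, so no models have to be transferred between $N$ and its approximate grounding. And a cell map need not be a projection, so the same lemma also leads from the test points back to the full domain.

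\section{Conclusion}\label{sec:conclusion}

The covering property of the sorted Datalog hammer comes down to the fact that cell maps preserve derivations. The published test points are correct for satisfiability, for existential conjectures, and whenever they refute a universal conjecture. Before accepting a universal conjecture as proved, a tool should check condition (a) or select its test points according to condition (b). Our counterexample concerns the definitions in~\cite{Sorted}. We have not examined whether the implementation or the benchmarks reported there are affected.

\section{Appendix}

Recall that $D=\der(\gnd(N))$, and let $D_\beta=\der(\gnd_\beta(N))$.

\subsection{Auxiliary Lemmas for the Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:step}
Let $C\in N$ and let $C\sigma$ occur in a derivation from $\gnd(N)$. Suppose that $x\tau$ lies in the cell of $x\sigma$ for every variable $x$ of $C$. Then $C\tau$ is a step of $\gnd(N)$. If each $x\tau$ is a test point of the class of $x$, then $C\tau$ is a step of $\gnd_\beta(N)$.
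\end{lemma}

\begin{proof}
The free atoms of $C\sigma$ are derivable, so $x\sigma\in V_p$ whenever $x$ occurs at $p$. By (C3), $x\tau$ lies in $\sort(x)$ and in all these $V_p$. Hence $C\tau$ belongs to $\gnd(N)$, and in the second case to $\gnd_\beta(N)$.

It remains to check the constraint. By (C2), $\sigma$ and $\tau$ agree on the variables that occur at finite positions. Substituting these common values into $C$ gives a clause of $\agnd(C)$, which is not deleted because $\sigma$ satisfies its constraint. This constraint consists of bounds, so $\tau$ satisfies it too by (C1).
\end{proof}

\begin{lemma}\label{lem:map}
Every cell map $h$ satisfies $h(D)\subseteq D$. If each $h_K$ takes its values in $T_K$, then $h(D)\subseteq D_\beta$.
\end{lemma}

\begin{proof}
In a derivation from $\gnd(N)$, replace each step $C\sigma$ by $C\tau$, where $x\tau=h_K(x\sigma)$ and $K$ is the class of $x$. By Lemma~\ref{lem:step}, these are steps of $\gnd(N)$, and in the second case of $\gnd_\beta(N)$. Every free atom $A$ of $C$ satisfies $A\tau=h(A\sigma)$, because a variable has the class of its positions and $h$ fixes the constants of $A$ by (C2). So every body atom is still the head of an earlier step. The new sequence is thus a derivation of the images of the old heads.
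\end{proof}

The last auxiliary lemma is used only for condition (a).

\begin{lemma}\label{lem:linear}
If $N$ has linear heads, then every atom $B$ that is similar to a derivable atom $A$ is derivable.
\end{lemma}

\begin{proof}
We use induction on the length of a derivation that ends in $A$. Let its last step be $C\sigma$, where $C=(\Lambda\parallel\Delta\to H)$ and $H\sigma=A$. Wherever $H$ has a constant or a repeated variable, the argument of $A$ forms a singleton cell by linearity and (C2), so $B$ agrees with $A$ there. We can therefore change $\sigma$ on the remaining variables of $H$, within their cells, to obtain $\tau$ with $H\tau=B$. By Lemma~\ref{lem:step}, $C\tau$ is a step. Each atom of $\Delta\tau$ is similar to the corresponding atom of $\Delta\sigma$, and hence derivable by induction. So $B$ is derivable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
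Let $\pi$ be a cell map that fixes the test points and sends every other value to a test point of its cell. From $\gnd_\beta(N)\subseteq\gnd(N)$ and Lemma~\ref{lem:map} we get
\begin{equation}\label{eq:sandwich}
\pi(D)\subseteq D_\beta\subseteq D.
\end{equation}
So an atom fixed by $\pi$ lies in $D$ if and only if it lies in $D_\beta$. This applies to $\bot$ and to all test atoms. By (C3), $\pi$ sends every admissible $Q$-atom to a test atom.

(i) We have just seen that $\bot\in D$ if and only if $\bot\in D_\beta$, which is the claim.

If $\bot\in D$, then $N$ entails every conjecture and $\gnd_\beta(N)$ is unsatisfiable, so (ii) and (iii) hold. We may thus assume that $D$ and $D_\beta$ are the least models of $N$ and $\gnd_\beta(N)$.

(ii) The conjecture is entailed if and only if $D$ contains a $Q$-atom. By~\eqref{eq:sandwich}, this holds if and only if $D_\beta$ contains a test atom. That in turn means that $\gnd_\beta(N)\cup\gnd_\beta(Q(\bar x)\to\bot)$ is unsatisfiable.

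(iii) The conjecture is entailed if and only if $D$ contains all $Q$-atoms. The set $\gnd_\beta(N)\cup N_Q$ is unsatisfiable if and only if $\eta$ is complete for $Q$ and $D_\beta$ contains all test atoms, i.e., if and only if
\begin{equation}\label{eq:test}
\text{all $Q$-atoms are admissible and all test atoms lie in $D$.}
\end{equation}
If $D$ contains all $Q$-atoms, then \eqref{eq:test} holds. Conversely, assume \eqref{eq:test} and let $B$ be a $Q$-atom. We show that $B\in D$.

Under (a), $B$ is similar to the test atom $\pi(B)\in D$, and Lemma~\ref{lem:linear} applies.

Under (b), consider a cell $E$ of a class $K$. At the positions in $K$, the atom $B$ takes at most $\min(|E|,k_K)$ distinct values from $E$. Assign to these values distinct test points in $E$. Doing so for all $K$ and $E$ turns $B$ into a test atom $A$, so $A\in D$. Let $h_K$ send each test point assigned in $K$ back to its value and fix everything else. Then $h$ is a cell map, and $B=h(A)\in D$ by Lemma~\ref{lem:map}.
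\end{proof}

\subsection{Proof of Lemma~\ref{lem:exact}}

\begin{proof}
By Theorem~\ref{thm:main}(i) we may assume that $N$ is satisfiable. Then $\gnd_\beta(N)\cup N_Q$ is unsatisfiable exactly if \eqref{eq:test} holds. If it holds, every $Q$-atom $B$ is similar to $\pi(B)\in D$. Conversely, let every $Q$-atom be similar to a derivable atom. Then all $Q$-atoms are admissible by (C3). Each cell has only one test point, so a test atom similar to $A\in D$ equals $\pi(A)$, which lies in $D$ by~\eqref{eq:sandwich}. Hence \eqref{eq:test} holds.
\end{proof}

\end{document}
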